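\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\PSW}{P_{\rm SW}}
\newcommand{\PHB}{P_{\rm HB}}
\newcommand{\PSB}{P_{\rm SB}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Comparison of Swendsen-Wang and single-bond dynamics
by exchanging edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short and elementary proof of Ullrich's theorem that, for the
random-cluster model on any graph with $m$ edges, the Swendsen-Wang
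dynamics improves on the spectral gap of the heat-bath dynamics by a
factor of at most $16m\log m$. The proof gives the optimal factor $2m$.
It combines a symmetry of two consecutive Swendsen-Wang states with an
inequality for four real numbers.
\end{abstract}

\section{Introduction}

The random-cluster model can be sampled by updating one edge at a time,
as the heat-bath dynamics does, or all edges at once, as in the algorithm
of Swendsen and Wang \cite{SW}. Ullrich showed that the two methods are
polynomially equivalent on every graph. The global chain is at least as
fast as the local one, up to a constant \cite{U3}, and its spectral gap
is larger by a factor of at most $16m\log m$, where $m\ge2$ is the number
of edges \cite[Theorem~1]{U}. The first statement has a short proof by
Feng, Guo and Wang \cite[Remark~7.5]{FGW}. This article is about the
second.

The proof in \cite{U} introduces a third chain, the single-bond dynamics,
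and represents it and the Swendsen-Wang dynamics by commuting projections
on the joint spin-edge space of Edwards and Sokal \cite{ES}. It then
combines a coupon collector estimate with norm inequalities for powers of
operators. Blanca and Sinclair \cite{BS1} extended this method to other
cluster dynamics, again with a factor of order $m\log m$.

A shorter route can be assembled from general results. Andrieu, Lee and
Vihola \cite{ALV} compare a two-component Gibbs sampler with the chain in
which one of the two draws is replaced by a Markov step, see
\cite[Section~3.3]{Q}. Applied to the joint model together with the
Efron-Stein inequality \cite{EfS}, this gives a factor of order $m$. We
have not found this deduction in print, but related arguments for entropy
appear in \cite{BCPSV} and \cite{BCSV}. Our aim is therefore not so much
to remove the logarithm as to give a proof that needs none of these
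tools. It uses no joint model, auxiliary chain, operator norms or
conditional variances, and the only fact it quotes is the variational
formula for the second eigenvalue.

We now fix the notation. Let $G=(V,E)$ be a finite graph with
$m=\abs{E}\ge1$ edges, where loops and parallel edges are allowed. Let
$p\in(0,1)$, $q\in\N$ and $r:=p/(1-p)$. The \emph{random-cluster measure}
is the probability measure
\[
\mu(A) \;:=\; \frac1Z\; r^{\abs{A}}\,q^{c(A)}, \qquad A\subseteq E,
\]
where $c(A)$ counts the connected components of $(V,A)$. For a coloring
$\sigma\in\{1,\dots,q\}^V$, let $E(\sigma)$ be the set of edges whose
endpoints have equal colors. We write $e$ for $\{e\}$ and $\ominus$ for
the symmetric difference.

From the state $A$, the \emph{Swendsen-Wang dynamics} (SW) gives
independent uniform colors to the components of $(V,A)$. If $\sigma$ is
the resulting coloring, the new state is the subset of $E(\sigma)$ that
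contains each of its edges independently with probability $p$.
The (lazy) \emph{heat-bath dynamics} (HB) does nothing with probability
$\frac12$. Otherwise it picks a uniform edge $e$ and moves to $A\cup e$
or $A\setminus e$, with probabilities proportional to their weights under
$\mu$. The two transition matrices are $\PSW$ and $\PHB$. As in \cite{U},
the \emph{spectral gap} $\lambda(P)$ is one minus the largest absolute
value of an eigenvalue $\xi\ne1$ of $P$.

\begin{theorem}\label{th:main}
For every graph with $m\ge1$ edges, every $p\in(0,1)$ and every $q\in\N$,
\[
\lambda(\PSW) \;\le\; 2m\,\lambda(\PHB).
\]
In particular, $\lambda(\PSW)\le16m\log(m)\,\lambda(\PHB)$ for $m\ge2$.
\end{theorem}

The factor $2m$ is best possible, see Remark~\ref{rem:sharp}. The
comparison of a planar model with its dual model in
\cite[Corollary~2]{U} improves accordingly. Duality is recalled in
Section~\ref{subsec:dual}.

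\begin{corollary}\label{coro:dual}
If $G$ is a connected plane graph with $m\ge1$ edges and $\PSW^\dag$
denotes SW for the dual model, then
\[
\lambda(\PSW) \;\le\; q\,m\,\lambda(\PSW^\dag).
\]
\end{corollary}

Section~\ref{sec:gap} recalls the variational formula, and
Section~\ref{sec:alg} records one property of each algorithm.
Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:dual}, which is not needed for the theorem, treats
planar graphs.

\section{Spectral gap and Dirichlet form}\label{sec:gap}

Let $P$ be irreducible and reversible with respect to $\mu$. The
\emph{Dirichlet form} of a function $f:2^E\to\R$ is
\[
\cE_P(f) \;:=\; \frac12\sum_{A,B\subseteq E}
   \mu(A)\,P(A,B)\,\bigl(f(A)-f(B)\bigr)^2 .
\]
The minimum of $\cE_P(f)/\Var_\mu(f)$ over non-constant $f$ is one minus
the second largest eigenvalue of $P$, see \cite[Chapter~13]{LPW}. Hence
\begin{equation}\label{eq:gap}
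\lambda(P) \;\le\; \min_{f\text{ non-constant}}\,
   \frac{\cE_P(f)}{\Var_\mu(f)},
\end{equation}
with equality if $P$ has no negative eigenvalue, for instance if $P$ is
lazy. We write $\cE_{\rm SW}$ and $\cE_{\rm HB}$ for the forms of our two
chains.

\section{Representation of the algorithms}\label{sec:alg}

The heat-bath dynamics is irreducible, reversible and lazy by
construction. For $e\in A$ we have $c(A)\le c(A\setminus e)$ and thus
$\mu(A)\le r\,\mu(A\setminus e)$. It follows that
\[
\PHB(A,A\setminus e)
 \;=\; \frac1{2m}\,\frac{\mu(A\setminus e)}{\mu(A\setminus e)+\mu(A)}
 \;\ge\; \frac{1}{2m(1+r)} \;=\; \frac{1-p}{2m}.
\]
By reversibility, insertions and deletions contribute equally to the
Dirichlet form. So
\begin{equation}\label{eq:HB}
2m\,\cE_{\rm HB}(f) \;\ge\; (1-p)\sum_{e\in E}\,\sum_{A\ni e}
   \mu(A)\,\bigl(f(A)-f(A\setminus e)\bigr)^2 .
\end{equation}

The Swendsen-Wang dynamics, started at $A$, picks each $\sigma$ with
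$A\subseteq E(\sigma)$ with probability $q^{-c(A)}$. This cancels the
factor $q^{c(A)}$ in $\mu(A)$, and we get
\begin{equation}\label{eq:SW}
\mu(A)\,\PSW(A,B) \;=\; \frac1Z\sum_{\sigma}\,
   r^{\abs{A}+\abs{B}}\,(1-p)^{\abs{E(\sigma)}}\;
   \ind\bigl(A\cup B\subseteq E(\sigma)\bigr).
\end{equation}
This is positive and symmetric, so SW is irreducible and reversible.
But more is true: \eqref{eq:SW} depends only on $A\cup B$ and
$\abs{A}+\abs{B}$. We may therefore exchange $A$ and $B$ not only as a
whole, but on any set of edges.

To use this, let $X$ have law $\mu$, let $Y$ be the result of one SW step
from $X$, and put
\[
X_S \;:=\; (X\setminus S)\cup(Y\cap S), \qquad S\subseteq E.
\]
Thus $X_\varnothing=X$ and $X_E=Y$.

\begin{lemma}\label{lemma:exchange}
For all $S,T\subseteq E$, the pairs $(X_S,X_T)$ and $(X,X_{S\ominus T})$
have the same law.
\end{lemma}

\begin{proof}
Exchanging the states of the edges of $S$ between $A$ and $B$ is a
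bijection on pairs $(A,B)$ that preserves $A\cup B$ and
$\abs{A}+\abs{B}$. By \eqref{eq:SW} it preserves the law of $(X,Y)$. It
turns $X$ into $X_S$ and $X_{S\ominus T}$ into $X_T$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Fix $f:2^E\to\R$ and define
\[
D(S) \;:=\; \Ex\Bigl[\bigl(f(X)-f(X_S)\bigr)^2\Bigr],
\qquad\text{so that}\qquad D(E)\;=\;2\,\cE_{\rm SW}(f).
\]

\subsection{A four-point lemma}

The next step is Enflo's ``short diagonals'' argument \cite{E}, see also
\cite[Section~15.4]{Mat}. Its conclusion is a form of the Efron-Stein
inequality; compare the version for independent exchangeable pairs by
Baslingker and Vir\'ag \cite{BV}.

\begin{lemma}\label{lemma:sub}
If $S,T\subseteq E$ are disjoint, then $D(S\cup T)\le D(S)+D(T)$.
\end{lemma}

\begin{proof}
All real numbers $a,b,c,d$ satisfy
\[
(a-c)^2+(b-d)^2 \;\le\; (a-b)^2+(c-d)^2+(a-d)^2+(b-c)^2,
\]
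because the right side minus the left side equals $(a-b+c-d)^2$. Insert
\[
a=f(X),\qquad b=f(X_S),\qquad c=f(X_{S\cup T}),\qquad d=f(X_T)
\]
and take expectations. By Lemma~\ref{lemma:exchange} the result is
$2D(S\cup T)\le2D(S)+2D(T)$.
\end{proof}

\subsection{Proof}

The sets $X$ and $X_e$ can differ only at $e$. The cases
$e\in X\setminus Y$ and $e\in Y\setminus X$ contribute equally to $D(e)$,
since $(X_e,X)$ and $(X,X_e)$ have the same law by
Lemma~\ref{lemma:exchange}. An edge of $X$ always lies in $E(\sigma)$,
so, given $X$, it is missing from $Y$ with probability $1-p$. Hence
\begin{equation}\label{eq:edge}
D(e) \;=\; 2(1-p)\sum_{A\ni e}\mu(A)\,
   \bigl(f(A)-f(A\setminus e)\bigr)^2 .
\end{equation}
Lemma~\ref{lemma:sub}, followed by \eqref{eq:edge} and \eqref{eq:HB},
now gives
\[
\cE_{\rm SW}(f) \;=\; \frac12\,D(E)
 \;\le\; \frac12\sum_{e\in E}D(e)
 \;\le\; 2m\,\cE_{\rm HB}(f).
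\]
Divide by $\Var_\mu(f)$ and minimize over non-constant $f$. Since
\eqref{eq:gap} holds for $\PSW$ and is an equality for $\PHB$,
Theorem~\ref{th:main} follows. \qed

\begin{remark}\label{rem:sharp}
Let $G$ be a tree. In an SW step from $A$, the edges outside $A$ lie in
$E(\sigma)$ independently with probability $1/q$. So the edges evolve as
independent two-state chains with flip probabilities $1-p$ and $p/q$, and
$\lambda(\PSW)=1-p+p/q$. Moreover $\mu$ is a product measure, and the
test function $f(A)=\ind(e\in A)$ gives $\lambda(\PHB)\le\frac1{2m}$.
Thus Theorem~\ref{th:main} is an equality for $q=1$, and for every $q$
the ratio of its two sides tends to $1$ as $p\to0$.
\end{remark}

\begin{remark}\label{rem:SB}
The \emph{single-bond dynamics} $\PSB$ of \cite{U} picks a uniform edge
$e$. If $e\in A$, it is deleted with probability $1-p$. If $e\notin A$,
it is inserted with probability $p$ when its endpoints are connected in
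$(V,A)$, and with probability $p/q$ otherwise. The update of a fixed edge
is reversible and splits into two-state chains with second eigenvalue $0$
or $p-p/q$. So $\PSB$ is an average of positive semidefinite operators,
and \eqref{eq:gap} is an equality for it. By \eqref{eq:edge} its
Dirichlet form equals $\frac1{2m}\sum_eD(e)$. The same proof therefore
gives $\lambda(\PSW)\le m\,\lambda(\PSB)$, where \cite{U} has the factor
$8m\log m$.
\end{remark}

\section{Proof of Corollary~\ref{coro:dual}}\label{sec:dual}

We follow the deduction in \cite[Section~5]{U}. It needs the opposite
comparison, which is due to Ullrich \cite{U3}. We include a proof in the
present notation.

\begin{lemma}\label{lemma:lower}
On every graph with $m\ge1$ edges,
$\lambda(\PHB)\le\frac q2\,\lambda(\PSW)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the coloring used in the step from $X$ to $Y$. The
summands in \eqref{eq:SW} show that, given $\sigma$, the sets $X$ and $Y$
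are independent, and each contains the edges of $E(\sigma)$ independently
with probability $p$. Hence
$\Ex[f(X)f(Y)]=\Ex\bigl[\Ex[f(X)\mid\sigma]^2\bigr]\ge0$ for all $f$, so
\eqref{eq:gap} is an equality for $\PSW$. Also, by the law of total
variance,
\[
D(e) \;=\; 2\,\Ex\Var\bigl(f(X)\mid\sigma,X\setminus e\bigr)
 \;\le\; 2\,\Ex\Var\bigl(f(X)\mid\sigma\bigr) \;=\; D(E).
\]
For $e\in A$ we have $\mu(A)\ge\frac rq\,\mu(A\setminus e)$, and thus
$\PHB(A,A\setminus e)\le\frac{q(1-p)}{2m}$. With \eqref{eq:edge} we
obtain
$\cE_{\rm HB}(f)\le\frac q{4m}\sum_eD(e)\le\frac q2\,\cE_{\rm SW}(f)$,
and \eqref{eq:gap} completes the proof.
\end{proof}

\subsection{Dual graphs}\label{subsec:dual}

The dual $G^\dag$ of a connected plane graph $G$ has one vertex for each
face of $G$, and one edge $e_\dag$ crossing each edge $e$. The \emph{dual
model} is the random-cluster measure $\mu^\dag$ on $G^\dag$ with
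parameters $q$ and $p^*$, where $p^*/(1-p^*)=q/r$. With
$A^\dag:=\{e_\dag: e\notin A\}$ one has $\mu(A)=\mu^\dag(A^\dag)$, see
\cite[Section~6.1]{G}. The bijection $A\mapsto A^\dag$ also preserves the
relation of differing in one edge, so it carries $\PHB$ to the heat-bath
dynamics $\PHB^\dag$ of the dual model. By Theorem~\ref{th:main} and
Lemma~\ref{lemma:lower},
\begin{equation}\label{eq:dual}
\lambda(\PSW) \;\le\; 2m\,\lambda(\PHB) \;=\; 2m\,\lambda(\PHB^\dag)
 \;\le\; q\,m\,\lambda(\PSW^\dag).
\end{equation}
This is Corollary~\ref{coro:dual}. \qed

\subsection{The square lattice}

Consider the $L\times L$ grid $\Z_L^2$, which has $N=L^2$ vertices and
$m\le2N$ edges, and put $p_c=\sqrt q/(1+\sqrt q)$. For fixed $q$ and
$p<p_c$, the inverse spectral gap of SW is $O(N)$ both on $\Z_L^2$ and on
its dual graph. This is \cite[Corollary~2 and Theorem~1$'$]{U2}, in the
form recalled in \cite[Section~5.2]{U}. Now $p>p_c$ is equivalent to
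$p^*<p_c$. So for $p\ne p_c$ we can apply \eqref{eq:dual} starting from
whichever of the two models is subcritical. It follows that SW and HB on
$\Z_L^2$ both have inverse gap $O(N^2)$, which removes the logarithm from
the bounds $O(N^2\log N)$ in \cite{U}. Better bounds for this lattice
have since been proved by other methods, see \cite{BS2} and \cite{BCPSV}.

\section{Conclusion}

Two consecutive Swendsen-Wang states $X$ and $Y$ are opposite corners of
the cube of all sets between $X\cap Y$ and $X\cup Y$, and by
\eqref{eq:SW} all diagonals of this cube are equally likely. The sides of
the cube are single-edge moves. Ullrich's comparison theorem, with its
optimal constant, thus comes down to Enflo's observation that the squared
increments of a function along the diagonals of a cube sum to at most
those along its sides.

\end{document}
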